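\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\HSBM}{HSBM}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\br}{br}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Kesten--Stigum threshold on arbitrary hypertrees and in hypergraph block models with arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider weak recovery in the $r$-uniform hypergraph stochastic block model (HSBM) with two balanced communities. Gu and Pandey showed that the Kesten--Stigum (KS) threshold is tight for $r\le6$ when the degrees are Poisson with large mean. We prove that it is the exact threshold for every degree distribution with finite second moment, provided that $r\le4$, or $r=5$ and the strength $\la$ is at least $-1/24$, or $r=6$ and $\la\ge-1/150$.

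The result comes from a criterion for broadcasting on an arbitrary hypertree, whose hyperedges may have different sizes and strengths. In these ranges, reconstruction is possible if and only if an associated electrical network has positive conductance. The criterion covers the critical case and comes with universal constants. It extends the theorems of Evans, Kenyon, Peres and Schulman and of Pemantle and Peres to all assortative hyperedges of size at most six, and to all hyperedges of size at most four. Neither size can be increased.
\end{abstract}

\section{Introduction}

\subsection{Hypergraph stochastic block model}

In the model $\HSBM(n,r,a,b)$, the vertices $v\in[n]$ carry independent uniform labels $X_v\in\{\pm\}$. Each $r$-set becomes a hyperedge independently, with probability $a/\binom n{r-1}$ if it is monochromatic and $b/\binom n{r-1}$ if it is not. Put
\[
d=\frac{a-b+2^{r-1}b}{2^{r-1}},\qquad \la=\frac{a-b}{a-b+2^{r-1}b}\in\Big[-\frac1{2^{r-1}-1},1\Big].
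\]
Weak recovery is possible if, for some $c>0$, an estimator $\widehat X\in\{\pm\}^n$ computed from the hypergraph satisfies $|\sum_v\widehat X_vX_v|\ge cn$ with probability $1-o(1)$ (a.a.s.).

The Kesten--Stigum (KS) threshold is $(r-1)d\la^2=1$. A transition there was conjectured in \cite{ACKZ}, and weak recovery above it was proved in \cite{PZ,SZ}. The threshold is called tight if weak recovery is impossible at and below it. Gu and Polyanskiy \cite{GP23} obtained the first tightness results for $r\ge3$. The main theorem of Gu and Pandey \cite{GP24} gives tightness for $r\le6$ and $d\ge d_0(r)$, with $d_0(r)$ unspecified. Gu \cite{Gu26} covered much more of the parameter space by a computer-assisted argument. Table~\ref{tab:known} lists these ranges.

In this model the degrees are asymptotically Poisson. We allow any degree distribution $\nu$ on $\mathbb Z_{\ge0}$ with positive mean and finite second moment. In the model $\HSBM(n,r,\la,\nu)$, each vertex $v$ receives a uniform label and $N_v\sim\nu$ half-edges, all independently. Fewer than $r$ random half-edges are discarded, so that $rm$ remain. These are arranged in a list $G$ of $m$ ordered $r$-tuples, with probability proportional to
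\[
\prod_{e\in G}\psi(X_e),\qquad \psi(X_e)=1-\la+2^{r-1}\la\,\mathbf 1\{e\text{ is monochromatic}\}.
\]
(With probability $o(1)$ all arrangements have weight zero, and then $G$ is arbitrary.) Here we set $d=\E[N(N-1)]/\E N$ for $N\sim\nu$. Taking $\nu$ to be a point mass gives the regular HSBM. Let
\[
\eta_3=\tfrac13,\qquad\eta_4=\tfrac17,\qquad\eta_5=\tfrac1{24},\qquad\eta_6=\tfrac1{150}.
\]

\begin{theorem}[KS is tight for $r\le6$ and arbitrary degrees, HSBM]\label{thm:hsbm}
Let $3\le r\le6$ and $-\eta_r\le\la<1$. For every $\nu$ as above, weak recovery in $\HSBM(n,r,\la,\nu)$ is possible if and only if $(r-1)d\la^2>1$. The same holds in $\HSBM(n,r,a,b)$.
\end{theorem}

For $r=3,4$ the condition $\la\ge-\eta_r$ always holds. For $r=5,6$ it follows from $(r-1)d\la^2\le1$ once $d\ge144$ and $d\ge4500$, respectively. Thus Theorem~\ref{thm:hsbm} contains the theorem of \cite{GP24}, with explicit $d_0$.

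\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
&\cite{GP23}&\cite{GP24}&\cite{Gu26}&this paper\\\hline
hypertrees&Galton--Watson&regular, Poisson&Poisson&arbitrary\\\hline
$r=3,4$&$\la\ge0$&$|\la|$ small&all $\la$&all $\la$\\
$r=5$&$\la\ge1/7$&$|\la|$ small&$\la\ge-1/18$&$\la\ge-1/24$\\
$r=6$&$\la\ge11/75$&$|\la|$ small&$\la\ge1/46$&$\la\ge-1/150$\\\hline
\end{tabular}
\caption{Ranges in which KS is proved tight for reconstruction, and hence for $\HSBM(n,r,a,b)$. For $r=5$ and Poisson degrees, the range of \cite{Gu26} is larger than ours.}\label{tab:known}
\end{table}

Some restriction on $(r,\la)$ is necessary. By \cite[Corollary 3]{GP24}, KS is not tight for $r=5$ and $\la<-0.06575$, for $r=6$ and $\la<-0.02154$, or for $r\ge7$ and small non-zero $\la$ of either sign.

\subsection{Reconstruction on hypertrees}

Let $T$ be a locally finite linear hypertree with root $\rho$. Each hyperedge $e$ has a size $r_e\ge2$ and a strength $\la_e\in[-1/(2^{r_e-1}-1),1]$. In broadcasting on hypertrees (BOHT), the root label $\sigma_\rho$ is uniform. Each hyperedge independently passes the label of its top vertex to its other vertices through $B_{r_e,\la_e}$, where
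\[
B_{r,\la}(y_1,\dots,y_{r-1}\mid x)=2^{1-r}(1-\la)+\la\,\mathbf 1\{y_1=\dots=y_{r-1}=x\}.
\]
Let $L_k$ be the $k$-th level and $x_k(T)=\E\big[\E[\sigma_\rho\mid\sigma_{L_k}]^2\big]$. Reconstruction is possible if $\lim_kx_k(T)>0$.

For a vertex $v$, let $\Lambda_v$ be the product of the strengths on the path from $\rho$ to $v$. Join each $v\ne\rho$ to its parent by a resistor of resistance $(1-\la_e^2)/\Lambda_v^2$, where $e$ is the hyperedge containing both. (The resistance is infinite if $\Lambda_v=0$.) Let $\cC_k$ be the effective conductance between $\rho$ and $L_k$.

\begin{theorem}[Conductance criterion, BOHT]\label{thm:boht}
There is an absolute constant $K$ with the following property. Suppose that one of these conditions holds.
\begin{enumerate}
\item[(A)] All $r_e\le6$, with $\la_e\ge-1/24$ when $r_e\le5$ and $\la_e\ge-1/150$ when $r_e=6$.
\item[(B)] All $r_e\le4$.
\end{enumerate}
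Then for every $k$,
\[
\frac{\cC_k}{5+\cC_k}\le x_k(T)\le K\cC_k .
\]
In particular, reconstruction is possible if and only if $\lim_k\cC_k>0$.
\end{theorem}

For ordinary trees this is due to \cite{EKPS,PP}. Write $\br(T)$ for the branching number of the tree that joins each vertex to its parent.

\begin{corollary}[KS is tight on every hypertree]\label{cor}
Let all hyperedges have size $r\in\{3,\dots,6\}$ and strength $\la\in[-\eta_r,1)$.
\begin{enumerate}
\item[(i)] Reconstruction is possible if $\la^2\br(T)>1$ and impossible if $\la^2\br(T)<1$.
\item[(ii)] Let $T$ be a Galton--Watson hypertree whose number of downward hyperedges has any law with mean $d$. If $\Theta=(r-1)d\la^2>0$, then
\[
\E x_k(T)\le K\Big((1-\la^2)\sum_{j=1}^k\Theta^{-j}\Big)^{-1}.
\]
So $\E x_k(T)=O(1/k)$ at the KS threshold, and $\lim_k\E x_k(T)\le K(\Theta-1)/(1-\la^2)$ above it.
\end{enumerate}
\end{corollary}

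The non-tightness results quoted above also give reconstruction below KS on Poisson hypertrees. Hence $6$ cannot be replaced by $7$ in (A), even for positive strengths, and $4$ cannot be replaced by $5$ in (B).

We now describe the proof. As in \cite{GP23}, we look for a measure of information that is subadditive at vertices and contracts by $\la^2$ across a hyperedge. That paper also gives branching number bounds in terms of such contraction coefficients, but the $f$-informations used there do not contract at the KS rate throughout our range. We use two other measures.

For (A), the measure of a channel is the least signal-to-noise ratio of a Gaussian channel that is less noisy than it. Sly's method \cite{Sly}, used in \cite{GP24}, approximates the belief propagation recursion by a Gaussian one when degrees are large. We replace the approximation by a one-sided comparison that holds for each hyperedge, so the degrees play no role. For (B), the measure is minus the logarithm of the normalized mean-square estimation error under the prior $\frac12(1\pm1/\sqrt5)$. Both measures contract strictly, which leads to a concave recursion of the kind studied in \cite{PP}. Less-noisy comparisons were applied to broadcasting earlier in \cite{GRP,Gu26}.

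\subsection{Organization}

Section~\ref{sec:boht} proves Theorem~\ref{thm:boht} and Corollary~\ref{cor}, and Section~\ref{sec:hsbm} proves Theorem~\ref{thm:hsbm}. Appendix~\ref{sec:app} contains the deferred lemmas. Their numerical content is a short list of values of elementary functions, all given in the text. Appendix~\ref{sec:disc} discusses what remains open.

\section{Reconstruction on hypertrees}\label{sec:boht}

\subsection{Preliminaries}

Let $P$ be a binary memoryless symmetric (BMS) channel with uniform input, and let $\theta$ be the posterior mean of the input. Then $\theta$ is a symmetric random variable, and $P(\cdot|\pm)$ has density $1\pm\theta$ with respect to the output law. For $0\le t\le1$ define
\[
F_P(t)=\E\frac{\theta^2}{1+t\theta}=\E\frac{\theta^2}{1-t^2\theta^2}.
\]
Thus $F_P(0)$ is the $\chi^2$-capacity. If $P(\cdot|\pm)$ have densities $p_\pm$ with respect to any measure, then
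\begin{equation}\label{eq:F}
F_P(t)=\int\frac{(p_+-p_-)^2}{4p_t},\qquad p_t=\tfrac{1+t}2p_++\tfrac{1-t}2p_- .
\end{equation}
We write $P\preceq Q$ if $F_P\le F_Q$ on $[0,1)$. By \cite{MP} this is the less-noisy preorder. We write $P\star Q$ for the channel that sends its input independently through $P$ and $Q$.

Given BMS channels $P_1,\dots,P_m$ with $m\le5$, the hyperedge channel is
\[
H=(P_1\times\dots\times P_m)\circ B_{m+1,\la}.
\]
Adding a trivial channel to the list does not change $H$, up to equivalence. Let $\theta_1,\dots,\theta_m$ be independent posterior means for $P_1,\dots,P_m$, and put
\[
x_i=\E\theta_i^2,\quad y_i=\E\theta_i^4,\quad \alpha_\pm=\prod_i(1\pm\theta_i),\quad A=\frac{\alpha_++\alpha_-}2,\quad D=\frac{\alpha_+-\alpha_-}2 .
\]
The densities of $H$ with respect to the product of the output laws are $R_\pm=1-\la+\la\alpha_\pm$. Therefore
\[
F_H(t)=\la^2\Psi(\la,t),\qquad \Psi(\la,t)=\E\frac{D^2}{1-\la+\la(A+tD)} .
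\]
We have $\Psi(1,t)=F_{P_1\star\dots\star P_m}(t)$. Also $\Psi(0,t)=\varphi:=e_1(x)+e_3(x)+e_5(x)$, where the $e_j$ are the elementary symmetric polynomials.

\begin{lemma}\label{lem:basic}
(i) Both $P_1\star P_2$ and $H$ are monotone in each $P_i$ with respect to $\preceq$.

(ii) For a fixed random variable $V$, the map $R\mapsto1/\E[V^2/R]$ is concave on non-negative random variables. In particular,
\begin{equation}\label{eq:harm}
\frac1{\Psi(\la,t)}\ge\frac{1-\la}{\varphi}+\frac{\la}{\Psi(1,t)}\qquad(0\le\la\le1).
\end{equation}

(iii) Suppose $\eta\ge0$ and $\eta(2^{m-1}(1+t)-1)<1$. Then
\[
\Psi(-\eta,t)=\sum_{\mathbf n\in\mathbb Z_{\ge0}^m}c_{\mathbf n}\prod_i\E\theta_i^{2n_i},
\]
where the $c_{\mathbf n}$ are non-negative, symmetric and non-decreasing in $\eta$. If $l\ge1$ of the channels are noiseless, then
\begin{equation}\label{eq:perfect}
\Psi(-\eta,t)=2^{1-l}\,\E\frac{V^2(1+\eta-\eta V)}{(1+\eta-\eta V)^2-t^2\eta^2V^2},\qquad V=2^{l-1}\prod(1+\theta_i),
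\end{equation}
where the product runs over the other channels.
\end{lemma}

\begin{proof}
(i) The densities are affine in $\theta_i$. With the other variables fixed, the integrand of \eqref{eq:F} therefore has the form $c+c'\theta_i+c''\theta_i^2/(1+b\theta_i)$, with $c''\ge0$ and $|b|\le1$. Its mean is $c+c''F_{P_i}(|b|)$.

(ii) By Cauchy--Schwarz, $1/\E[V^2/R]=\inf\{\E[RW^2]:\E[VW]=1\}$.

(iii) Expand $\Psi=\sum_j\eta^j\E[D^2(A-1+tD)^j]$. The polynomials $D$ and $A-1$ have non-negative coefficients, and odd moments vanish. For \eqref{eq:perfect}, note that $D=0$ unless the $l$ noiseless outputs agree. Each of the two agreeing patterns has probability $2^{-l}$, and on them $D=\pm A$ with $A$ distributed as $V$.
\end{proof}

A map $\cS$ from BMS channels to $[0,\infty]$ is a \emph{potential} for a class of hyperedges if, for some $\kappa>0$, the following hold.
\begin{enumerate}
\item[(P1)] $F_P(0)\le2\cS(P)$, and $\cS$ vanishes on the trivial channel.
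\item[(P2)] $\cS(P\star Q)\le\cS(P)+\cS(Q)$.
\item[(P3)] For every hyperedge in the class and all $P_1,\dots,P_m$,
\[
\cS(H)\le\frac{\la^2S}{1+\kappa(1-\la^2)S},\qquad S=\sum_i\cS(P_i).
\]
\end{enumerate}
When $S=\infty$ the right side is read as a limit. The cases $S=0$ and $\la=0$ of (P3) are trivial, and we ignore them below.

\subsection{Gaussian domination}

Let $\G_s$ be the channel $\pm\mapsto Y\sim\mathcal N(\pm s,s)$, for which $\theta=\tanh Y$. Write $F_s=F_{\G_s}$ and $g(s)=F_s(0)$. We use three standard facts. First, $\G_s\star\G_{s'}$ is equivalent to $\G_{s+s'}$. Second, the law of $Y$ under a uniform input has density $e^{-s/2}\cosh y$ with respect to $\mathcal N(0,s)$, so $\E\sqrt{1-\theta^2}=e^{-s/2}$. Third, for smooth $f$,
\begin{equation}\label{eq:gen}
\frac{d}{ds}\E f(\theta)=\frac12\E\big[(1-\theta^2)^2f''(\theta)\big].
\end{equation}
Thus $g'=\E(1-\theta^2)^2\le1-g$. Chebyshev's association inequality gives $(\E\theta^4)'=6\E[\theta^2(1-\theta^2)^2]\le6gg'$. It follows that
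\begin{equation}\label{eq:g}
g(s)\le1-e^{-s},\qquad \E\theta^4\le3g(s)^2,\qquad g(s)=s-s^2+O(s^3).
\end{equation}

\begin{proposition}[Gaussian potential]\label{prop:A}
$\cS(P)=\inf\{s:P\preceq\G_s\}$ is a potential for the hyperedges allowed in (A).
\end{proposition}

The proof uses four lemmas, which are proved in Appendix~\ref{sec:appA}.

\begin{lemma}[Two-point criterion]\label{lem:two}
If $F_P(0)\le s/(1+s)$ and $F_P(1)\le s(1+2s)$, then $P\preceq\G_s$. Both conditions hold if $F_P(1)\le s$.
\end{lemma}

\begin{lemma}[Regularity]\label{lem:lip}
There is a constant $C_1$ such that, for $0\le t<1$ and $0<s'\le s$,
\[
F_s(t)\le e^{4s}-1,\qquad \frac1{F_{s'}(t)}-\frac1{F_s(t)}\le C_1\Big(\frac1{s'}-\frac1s\Big).
\]
\end{lemma}

\begin{lemma}[Bounds on $g$]\label{lem:num}
Let
\begin{align*}
p_4(x)&=x+0.155x^2+1.441x^3+1.036x^4,\\
p_5(x)&=x+0.028x^2+2.087x^3+0.162x^4+0.331x^5.
\end{align*}
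There is $\kappa_1\in(0,\frac1{100}]$ such that $p_m(g(s))\le s/(1+5\kappa_1s)$ for $m=4,5$ and all $s\ge0$.
\end{lemma}

\begin{lemma}[Average influence]\label{lem:avg}
Let $m\le5$ and $\frac12\le\la\le1$, and let $\theta_1,\dots,\theta_m\in(-1,1)$ have average $\bar\theta$. Put
\[
\gamma_i=\frac{1-\theta_i}2\,\frac{\alpha_+}{R_+}+\frac{1+\theta_i}2\,\frac{\alpha_-}{R_-}.
\]
Then $\frac1m\sum_i\gamma_i^2\le1-(1-\la)\bar\theta^2/300$.
\end{lemma}

\begin{proof}[Proof of Prop.~\ref{prop:A}]
Properties (P1) and (P2) follow from $g(s)\le s$ and Lemma~\ref{lem:basic}(i). They give (P3) for $\la=1$, so let $\la<1$. By Lemma~\ref{lem:basic}(i) we may take $P_i=\G_{s_i}$. We may also take the $s_i$ finite, since the noiseless channel is the limit $s_i\to\infty$. So $S=\sum s_i$ and $x_i=g(s_i)$.

\paragraph{Case $\la<0$.}
After adding trivial channels, we may assume $\la\ge-\eta$ with $(m,\eta)=(4,\frac1{24})$ or $(5,\frac1{150})$. By \eqref{eq:perfect}, the value of $\Psi(-\eta,1)$ for $l\ge1$ noiseless channels and $m-l$ trivial ones is
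\[
w_l=2^{l-2}\Big(\frac1{1+\eta}+\frac1{1+\eta-2^l\eta}\Big).
\]
By inclusion--exclusion, the coefficients $c_{\mathbf n}$ whose support is a given $j$-set sum to $k_j=\sum_{l=1}^j(-1)^{j-l}\binom jlw_l$. To five decimals,
\[
\begin{array}{c|ccccc}
&k_1&k_2&k_3&k_4&k_5\\\hline
m=4&1.00174&0.09938&1.44018&4.14274&\\
m=5&1.00004&0.01370&1.04343&0.16186&1.65022
\end{array}
\]
The coefficient of $\E\theta_i^2$ is $1$. Using $y_i\le3x_i^2$ and $e_j(x)\le\frac1m\binom mj\sum_ix_i^j$, we obtain
\begin{equation}\label{eq:neg}
\Psi(\la,1)\le\sum_i\big(x_i+(k_1-1)y_i\big)+\sum_{j\ge2}k_je_j(x)\le\sum_ip_m(x_i)\le\frac S{1+\kappa_1S}.
\end{equation}
The last step is Lemma~\ref{lem:num} and concavity. Lemma~\ref{lem:two} now gives (P3). The bound \eqref{eq:neg} also holds at $\la=0$, so $\varphi\le S/(1+\kappa_1S)$.

\paragraph{Case $0<\la\le1/2$.}
Put $S'=S/(1+\kappa_1S/2)$. We check Lemma~\ref{lem:two} with $s=\la^2S'$. By \eqref{eq:g}, $1/g(S)\ge1/S+1/2$. So \eqref{eq:harm} gives
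\[
1/\Psi(\la,0)\ge1/S+(1-\la)\kappa_1+\la/2\ge1/S'+\la^2,
\]
which is the first condition.

For the second, condition on all $|\theta_i|$. Then $z=\sqrt{\alpha_+\alpha_-}\le1$ is fixed, $A\ge z$, $\E A=1$ and $D^2=A^2-z^2$. Put $u=(1-\la)/\la\ge1$ and
\[
b(A)=1-z^2-(u-1)(A-1),\qquad h(A)=\frac{A+z}{u^2+2uA+z^2},\qquad h_*=\frac{1+z}{(u+1)(u+z)} .
\]
Direct calculation shows
\[
D^2\Big(\frac1{2R_+}+\frac1{2R_-}-1\Big)=(A-z)h(A)b(A),\qquad
h_*-h(A)=\frac{(u-z)\,b(A)}{(u+1)(u+z)(u^2+2uA+z^2)} .
\]
Hence $h(A)b(A)\le h_*b(A)$. Moreover $h_*\le2\la^2$, and
\[
\E[(A-z)b(A)]=(1-z)(1-z^2)-(u-1)\Var A.
\]
Removing the conditioning, we get
\begin{equation}\label{eq:mid}
\Psi(\la,1)\le\varphi+2\la^2\,\E\big[(1-z)(1-z^2)\big].
\end{equation}
Here $z=\prod z_i$ with $z_i=\sqrt{1-\theta_i^2}$, and $\E z=e^{-S/2}$.

If $S\ge1$, the last term of \eqref{eq:mid} is at most $2\la^2(1-e^{-S/2})\le\la^2\min(S^2,2)$. If $S\le1$, it is at most
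\[
4\la^2\E(1-z)^2\le\la^2S^2+\sum_i\Var z_i=\la^2S^2+\sum_i(1-e^{-s_i}-x_i).
\]
In that case concavity and Maclaurin's inequality give
\[
\Psi(\la,1)-\la^2S^2\le5(1-e^{-S/5})+10(S/5)^3+(S/5)^5\le S-S^2/100 .
\]
So for every $S$ we have $\Psi(\la,1)\le S'+\la^2\min(S^2,2)\le S'(1+2\la^2S')$. This is the second condition.

\paragraph{Case $1/2\le\la<1$.}
Fix $t<1$. By Lemma~\ref{lem:lip}, it suffices to find an absolute constant $c>0$ such that
\begin{equation}\label{eq:goal}
\frac1{F_H(t)}\ge\frac1{F_{\la^2S}(t)}+c(1-\la).
\end{equation}
Indeed, this gives $H\preceq\G_s$ with $1/s=1/(\la^2S)+c(1-\la)/C_1$.

From \eqref{eq:harm}, $\varphi\le16$ and Lemma~\ref{lem:lip},
\[
\frac1{F_H(t)}\ge\frac{1-\la}{16}+\frac1{F_S(t)}\ge\frac1{F_{\la^2S}(t)}+(1-\la)\Big(\frac1{16}-\frac{6C_1}S\Big).
\]
This proves \eqref{eq:goal} for $S\ge S_0:=192C_1$.

For $S\le S_0$ we interpolate between the two channels, in the spirit of Hajek's comparison of diffusions \cite{Hajek}. Let $\Phi(v,\tau)=F_{H\star\G_\tau}(t)$, where $H$ is built from $\G_{v_1},\dots,\G_{v_m}$. The densities of $H\star\G_\tau$ are $p_\pm=R_\pm(1\pm\theta_0)$, with $\theta_0$ belonging to $\G_\tau$. When $p_\pm$ are affine in a variable, the second derivative of the integrand of \eqref{eq:F} is $(p_+'p_--p_-'p_+)^2/(2p_t^3)$. So \eqref{eq:gen} gives
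\[
\partial_\tau\Phi=\E\Gamma,\qquad\partial_{v_i}\Phi=\la^2\E[\Gamma\gamma_i^2],\qquad\text{where }\Gamma=p_+^2p_-^2/p_t^3 .
\]
Move $v$ from $0$ to $(s_1,\dots,s_m)$ by raising, at equal speeds, those coordinates for which $s_i-v_i$ is largest. Parametrize the path by $u=\sum v_i$, and set $\tau=\la^2(S-u)$. At each moment some $j$ coordinates move at speed $1/j$. The others still have $v_i=0$, and hence $\theta_i=0$. Lemma~\ref{lem:avg}, applied to the moving coordinates, yields
\[
\frac{d\Phi}{du}=-\la^2\,\E\Big[\Gamma\Big(1-\frac1j\sum_{i\text{ moving}}\gamma_i^2\Big)\Big]\le-\frac{1-\la}{1200}\,\E[\Gamma\bar\theta^2].
\]
On the event that $|\theta_0|,\dots,|\theta_m|\le\frac12$, the weight $\Gamma$ is bounded below by an absolute constant. For $\G_s$ with $0<s\le S_0$, both $\mathbb P[|\theta|\le\frac12]$ and $s^{-1}\E[\theta^2;|\theta|\le\frac12]$ are bounded below. The $\theta_i$ are independent and symmetric, so $\E[\Gamma\bar\theta^2]\ge c'u$. Integrating over $u$,
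\[
F_{\la^2S}(t)-F_H(t)\ge c''(1-\la)S^2 .
\]
Finally $F_H(t)\le F_{\la^2S}(t)\le e^{4S}-1=O(S)$ for $S\le S_0$, and \eqref{eq:goal} follows.
\end{proof}

\subsection{Hyperedges of size at most four}

At the most negative strength, a hyperedge can reveal its top label with certainty. No Gaussian channel dominates it, so (B) needs a different potential. In this subsection $t=1/\sqrt5$. Define
\[
M(P)=1-\tfrac45F_P(t)=\E\frac{1-\theta^2}{1-\theta^2/5},\qquad\cS(P)=-\log M(P).
\]

\begin{lemma}[Extreme strength]\label{lem:ext}
Let $m\in\{2,3\}$ and $\eta=1/(2^m-1)$. There is $\kappa_2>0$ such that, for all BMS channels $P_1,\dots,P_m$ and $S=\sum\cS(P_i)$,
\[
\frac5{4\Psi(-\eta,t)}\ge\frac{\eta^2}{1-e^{-\eta^2S}}+\kappa_2 .
\]
\end{lemma}

The proof is in Appendix~\ref{sec:appB}.

\begin{proposition}[Biased-prior potential]\label{prop:B}
$\cS=-\log M$ is a potential for hyperedges of size at most four.
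\end{proposition}

\begin{proof}
Property (P1) holds because $F_P(0)\le F_P(t)\le\frac54\cS(P)$.

For (P2) we need $M(P\star Q)\ge M(P)M(Q)$. Both sides are bilinear under mixtures, so we may take $P$ and $Q$ to be binary symmetric channels. Let $u$ and $v$ be their values of $\frac45\theta^2/(1-\theta^2)$. Then $1/M(P)=1+u$ and $1/M(Q)=1+v$, and direct calculation gives
\[
\frac1{M(P\star Q)}=1+u+v+\frac{uv}{1+u+v}\le(1+u)(1+v).
\]

For (P3) we may take $m\in\{2,3\}$, since for $m=1$ the strengths $\pm\la$ give equivalent channels. The function $j(x)=1/(1-e^{-x})-1/x$ is positive and increasing. We claim that
\begin{equation}\label{eq:B}
\frac5{4\Psi(\la,t)}\ge\frac1S+\la^2j(\la^2S)+\frac{\kappa_2}2(1-\la^2).
\end{equation}
For $\la\le0$, Lemma~\ref{lem:basic}(iii) and Lemma~\ref{lem:ext} bound the left side below by $1/S+\eta^2j(\eta^2S)+\kappa_2$. For $\la=1$, (P2) bounds it below by $1/S+j(S)$. For $0<\la<1$, combine the bounds at $0$ and $1$ using \eqref{eq:harm}. This proves the claim.

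After division by $\la^2$, inequality \eqref{eq:B} reads
\[
\frac1{1-e^{-\cS(H)}}\ge\frac1{1-e^{-\la^2S}}+\frac{\kappa_2(1-\la^2)}{2\la^2}.
\]
In particular $\cS(H)\le\la^2S$, so $j(\cS(H))\le j(\la^2S)$. Subtracting these two values from the respective sides gives (P3).
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:boht}]
Take the potential from Prop.~\ref{prop:A} or Prop.~\ref{prop:B}. For a vertex $u$ of depth at most $k$, let $P_u$ be the channel from $\sigma_u$ to the labels of its descendants in $L_k$. Let $C_u$ be the conductance from $u$ to $L_k$ in the network of the subtree rooted at $u$. Write $\la_v$ for the strength of the hyperedge above $v$. Then $C_u=\infty$ on $L_k$. At smaller depths, the series and parallel laws and (P2), (P3) give
\begin{equation}\label{eq:rec}
C_u=\sum_{v}\frac{\la_v^2C_v}{1+(1-\la_v^2)C_v},\qquad
\cS(P_u)\le\sum_{v}\frac{\la_v^2\,\cS(P_v)}{1+\kappa(1-\la_v^2)\cS(P_v)},
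\end{equation}
where $v$ ranges over the children of $u$. By induction $\kappa\cS(P_u)\le C_u$. So (P1) gives $x_k(T)\le2\cC_k/\kappa$.

For the lower bound we use the linear estimator of \cite{EKPS}. Assume $\cC_k>0$, and let $\mu$ be a unit flow from $\rho$ to $L_k$ with energy $1/\cC_k$. Put
\[
Y=\sum_{v\in L_k}\frac{\mu(v)\sigma_v}{\Lambda_v}=\sigma_\rho+\sum_{v\ne\rho}\frac{\mu(v)}{\Lambda_v}\big(\sigma_v-\la_v\sigma_{\mathrm{parent}(v)}\big).
\]
The terms of the last sum are orthogonal to $\sigma_\rho$, and terms from different hyperedges are orthogonal to each other. Each hyperedge contributes at most five terms. Hence $\E[\sigma_\rho Y]=1$ and $\E Y^2\le1+5/\cC_k$. By Cauchy--Schwarz, $x_k(T)\ge1/\E Y^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A tree with resistances proportional to $\beta^k$ at depth $k$ has positive conductance to infinity if $\beta<\br(T)$, and zero conductance if $\beta>\br(T)$ \cite{Lyons}. Taking $\beta=\la^{-2}$ gives (i). For (ii), Jensen's inequality in \eqref{eq:rec} gives $1/\E\cC_{k+1}\ge\Theta^{-1}(1/\E\cC_k+1-\la^2)$. Iterate this bound.
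\end{proof}

\section{HSBM weak recovery threshold}\label{sec:hsbm}

\begin{proof}[Proof of Theorem~\ref{thm:hsbm}]
For $\HSBM(n,r,a,b)$, non-reconstruction on the Poisson hypertree implies that weak recovery is impossible \cite[Theorem 5.15]{Gu23}. Weak recovery is possible above KS by \cite{SZ}. So Corollary~\ref{cor} settles this model, and we turn to $\HSBM(n,r,\la,\nu)$.

\paragraph{Local structure.}
Condition on the degrees and on $X$, and let $h_+$ be the number of half-edges labeled $+$. Since $\nu$ has finite second moment, $h_+=rm/2+O_{\mathbb P}(\sqrt n)$. The list $G$ can be sampled in two steps. First draw $m$ independent patterns in $\{\pm\}^r$ with law $2^{-r}\psi$, conditioned to contain $h_+$ plus signs in total. Then fill the positions of each sign with the half-edges of that sign, by a uniform bijection.

The number $\xi$ of plus signs in one unconditioned pattern has mean $r/2$, and it takes both values $1$ and $2$ with positive probability. By the local limit theorem, the conditioning event has probability of order $n^{-1/2}$. Hence the pattern frequencies in any fixed positive fraction of the list converge in probability to $2^{-r}\psi$. The normalizing constant of the model is proportional to
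\[
Z(X)=\frac{\mathbb P[\xi_1+\dots+\xi_m=h_+]}{\mathbb P[\mathrm{Bin}(rm,\frac12)=h_+]}.
\]
By the same theorem, changing $h_+$ by $O_{\mathbb P}(1)$ multiplies $Z$ by $1+o_{\mathbb P}(1)$.

Now expose the bijections by breadth-first search. The labeled neighborhoods of two random vertices converge to independent copies of a BOHT model of strength $\la$. Its root has $N\sim\nu$ downward hyperedges. Every other vertex has $N^*-1$ of them, where $N^*$ is the size-biased degree, so that $\E[N^*-1]=d$. The same holds starting from two random half-edges, with root degree $N^*$.

\paragraph{At and below KS.}
We follow the reduction of \cite{MNS}. Suppose $(r-1)d\la^2\le1$. The proof of Corollary~\ref{cor}(ii), with one more step of \eqref{eq:rec} at the root, shows that $\E x_k(T)\to0$ on the limiting hypertree.

Let $u,v$ be random vertices, and let $I$ be the set of vertices at distance less than $k$ from $u$. A.a.s.\ $v\notin I$ and the hyperedges meeting $I$ form a hypertree. Given $G$ and the labels outside $I$, the law of $X_I$ is proportional to $Z(X)^{-1}\prod_{e\cap I\ne\emptyset}\psi(X_e)$. It is therefore within $o_{\mathbb P}(1)$ of the BOHT posterior. By Jensen's inequality,
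\[
\E\big[\E[X_uX_v\mid G,u,v]^2\big]\le\E x_k(T)+o(1).
\]
Since $k$ is arbitrary, the left side tends to $0$. So every estimator satisfies $\E(n^{-1}\sum_v\widehat X_vX_v)^2\to0$, and weak recovery is impossible.

\paragraph{Above KS.}
We combine a small set of revealed labels, as in \cite{KMS}, with validation on held-out hyperedges, as in \cite{HS}. The revealed labels are guessed by exhaustive search.

Suppose $(r-1)d\la^2>1$. Choose $\delta>0$ and $\Delta<\infty$ such that $\mu\la^2>1$, where
\[
\mu=(r-1)(1-\delta)\,\E[(N^*-1)\mathbf 1\{N^*\le\Delta\}].
\]
Let $G_2$ consist of the last $\lfloor\delta m\rfloor$ tuples, let $W$ be the set of their half-edges, and let $G_1$ be the rest of the list. Call the first $\lfloor\epsilon n\rfloor$ vertices seeds, where $\epsilon$ is chosen below.

Explore $G_1$ from the vertex of a random $w\in W$, without continuing through vertices of degree above $\Delta$. The limit is a Galton--Watson hypertree in which the number of children is bounded and has mean $\mu$. Each vertex is independently a seed with probability $\epsilon$. Let $\Sigma_k$ be the sum of the seed labels at depth $k$. Two vertices at depth $k$ whose last common ancestor has depth $j$ have correlation at most $\la^{2(k-j-1)}$ in absolute value. Summing over $j$ gives
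\[
\E[\sigma_\rho\Sigma_k]=\epsilon(\mu\la)^k,\qquad\E\Sigma_k^2\le\epsilon\mu^k+C\epsilon^2(\mu\la)^{2k},
\]
where $C$ does not depend on $\epsilon$ or $k$. So there is $c>0$, independent of $\epsilon$, with the following property. For large $k=k(\epsilon)$, the posterior mean $Y$ of $\sigma_\rho$, given the explored hypertree and its seed labels at depth $k$, satisfies $\E[\sigma_\rho Y]\ge2c$.

For each labeling $y$ of the seeds and each $w\in W$, compute this posterior mean $Y^y_w$ from $G_1$ and $y$. Set it to $0$ if it is undefined. Define
\[
O(y)=\frac1{|W|}\sum_{w\in W}Y_w^yX_w,\qquad
V(y)=\frac1{|G_2|}\sum_{(w_1,\dots,w_r)\in G_2}Y^y_{w_1}Y^y_{w_2}-\Big(\frac1{|W|}\sum_{w\in W}Y_w^y\Big)^2 .
\]
By local convergence, a.a.s.\ $O(y)\ge c$ for the true labeling $y$.

Condition on the degrees, $X$, $G_1$ and all the patterns. This fixes every $Y^y$, while $G_2$ is still given by two uniform bijections. Two coordinates of a pattern have correlation $\la$. So the conditional mean of $V(y)$ is $\la O(y)^2+o_{\mathbb P}(1)$, uniformly in $y$. A transposition changes $V(y)$ by at most a constant times $1/n$. By Azuma's inequality, $V(y)$ deviates from its conditional mean by more than $|\la|c^2/5$ with probability at most $2e^{-c'n}$, where $c'>0$ does not depend on $\epsilon$.

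Take $\epsilon<c'$ and a union bound over the at most $2^{\epsilon n}$ labelings. A.a.s.\ the maximizer $\hat y$ of $V(y)/\la$ satisfies $O(\hat y)^2\ge c^2/2$. Finally output independent signs $\widehat X_v$ with means $\Delta^{-1}\sum Y_w^{\hat y}$, the sum being over the half-edges $w\in W$ at $v$. These means lie in $[-1,1]$, because $Y_w^{\hat y}=0$ at vertices of degree above $\Delta$. A.a.s.\ $|\sum_v\widehat X_vX_v|\ge c|W|/(2\Delta)$, which is of order $n$.
\end{proof}

\appendix
\section{Proofs of deferred lemmas}\label{sec:app}

\subsection{Gaussian domination}\label{sec:appA}

Cauchy--Schwarz in \eqref{eq:F} shows that every statistic $V$ of the output satisfies
\begin{equation}\label{eq:CR}
1/F_P(t)\le4\Var_{p_t}(V)/(\E_+V-\E_-V)^2 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
For $\G_s$ and $V=Y+\omega Y^2/2$, the right side of \eqref{eq:CR} equals $1-t^2+1/s+2t\omega+\omega^2(s+\frac12)$. Minimizing over $\omega$,
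\[
\frac1{F_s(t)}\le(1-t^2)\frac{1+s}s+\frac{t^2}{s(1+2s)}\le\frac{1-t^2}{F_P(0)}+\frac{t^2}{F_P(1)}\le\frac1{F_P(t)}.
\]
The last step is Lemma~\ref{lem:basic}(ii). For the final claim, Jensen's inequality gives $F_P(1)\ge F_P(0)/(1-F_P(0))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lip}]
Write $F=F_s(t)$ and $J=1/F-(1-t^2)\ge0$. By \eqref{eq:gen}, $\partial_sF=\E[(1-\theta^2)^2/(1+t\theta)^3]$. The inequalities $1-\theta^2\le2(1+t\theta)$ and $(1-t^2)(1-\theta^2)\le(1+t\theta)^2$ give
\[
\partial_sF\le4\E\frac1{1+t\theta}\le4(1+F),\qquad(1-t^2)\partial_sF\le\E\frac{1-\theta^2}{1+t\theta}=JF.
\]
The first bound implies $F\le e^{4s}-1$. Adding $J$ times the first to the second and dividing by $F$, we get
\[
\partial_sF/F^2\le J(5+4/F)\le J(9+4J).
\]
Taking $V=\operatorname{sign}Y$ in \eqref{eq:CR} gives $J\le\mathbb P[|Z|\le\sqrt s]^{-2}-1$ for a standard normal $Z$. This is $O(1/s)$ for $s\le1$ and $O(e^{-s/2})$ for $s\ge1$. Hence $-\partial_s(1/F)\le C_1/s^2$, and we integrate.
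\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:num}]
By \eqref{eq:g}, the function $1/p_m(g(s))-1/s$ has positive limits at $0$ and at $\infty$. So it suffices to show $p_m(x)<s$ for $x=g(s)$ and $s>0$. If $x\le\frac14$, then
\[
s\ge-\log(1-x)>x+x^2/2+x^3/3+x^4/4\ge p_m(x).
\]

For larger $x$, let $\tau$ be the exit time of Brownian motion from $[-1,1]$, so that $\sech y=\E e^{-y^2\tau/2}$. Then
\[
1-g(s)=e^{-s/2}\,\E\sech(\sqrt sZ)=e^{-s/2}\,\E f(\tau),\qquad f(\tau)=(1+s\tau)^{-1/2}.
\]
The first three moments of $\tau$ are $1,\frac53,\frac{61}{15}$. Let $\tau'$ equal $\frac23$ with probability $\frac67$ and $3$ with probability $\frac17$. It has the same first two moments and a larger third moment, $\frac{37}9$.

Let $h$ be the cubic that agrees with $f$ to first order at $\frac23$ and at $3$. Since $f''''\ge0$ and $f'''\le0$, we have $f\ge h$ on $[0,\infty)$, and the leading coefficient of $h$ is non-positive. Therefore $\E f(\tau)\ge\E h(\tau)\ge\E h(\tau')=\E f(\tau')$. That is,
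\[
g(s)\le\bar g(s):=1-e^{-s/2}\Big(\tfrac67(1+\tfrac23s)^{-1/2}+\tfrac17(1+3s)^{-1/2}\Big).
\]
The function $\bar g$ is increasing and concave. So for every $s_0$,
\[
s\ge\ell(x):=s_0+(x-\bar g(s_0))/\bar g'(s_0).
\]
Since $p_m$ is convex, $\ell>p_m$ on an interval as soon as this holds at both endpoints. The following table checks this on four intervals that cover $[\frac14,1]$.
\[
\begin{array}{c|ccc|c|c}
\text{interval}&s_0&\bar g(s_0)&\bar g'(s_0)&\ell\text{ at endpoints}\ge&p_4,p_5\text{ at endpoints}\le\\\hline
{[0.25,0.45]}&0.4&0.29761&0.56905&0.316,\ 0.667&0.287,\ 0.659\\
{[0.45,0.63]}&1.0&0.55398&0.31980&0.674,\ 1.237&0.659,\ 1.222\\
{[0.63,0.75]}&1.5&0.68493&0.21310&1.242,\ 1.805&1.222,\ 1.777\\
{[0.75,1]}&2.2&0.80108&0.12741&1.798,\ 3.760&1.777,\ 3.632
\end{array}
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:avg}]
Each $\gamma_i$ is a positive convex function of $\la$ and equals $1$ at $\la=1$. So it suffices to treat $\la=\frac12$.

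Write $\theta=\bar\theta$ and $a_\pm=(1\pm\theta)^m$. We have $\alpha_\pm\le a_\pm$ by the AM--GM inequality. Jensen's inequality with weights $(1\mp\theta_i)/2$ then gives
\[
\frac1m\sum_i\gamma_i^2\le q:=2(1-\theta)\Big(\frac{a_+}{1+a_+}\Big)^2+2(1+\theta)\Big(\frac{a_-}{1+a_-}\Big)^2 .
\]
Put $v=\theta^2$ and $w=(1-v)^m$, and write $a_\pm=E_0\pm\theta E_1$ with $E_0,E_1$ polynomials in $v$. Expanding,
\[
(1+2E_0+w)^2(1-q)=(1-w)(1+4E_0+3w)-4vE_1(E_1-2E_0-2w).
\]
Since $w\ge1-mv$, the last bracket is at most $2v-3$, $2v-2$, $v-1$, $-2v^2$ and $1-9v^2$ for $m=1,\dots,5$, respectively. So for $m\le4$ the right side is at least $5v$.

For $m=5$ the first product is at least $\frac{5v}{1+5v}(5+40v)\ge25v$. The subtracted term is at most
\[
4v(5+10v+v^2)(1-9v^2)\le4v(5+10v-44v^2)\le23v.
\]
Since $1+2E_0+w\le34$, in all cases $1-q\ge2v/34^2\ge v/600$.
\end{proof}

\subsection{Hyperedges of size at most four}\label{sec:appB}

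\begin{proof}[Proof of Lemma~\ref{lem:ext}]
We bound $\Psi=\Psi(-\eta,t)$ by a sum of one term per channel, and then reduce each term to a function of one variable.

\paragraph{Separating the channels.}
Consider the indices $\mathbf n$ in Lemma~\ref{lem:basic}(iii) whose first $j$ entries equal $1$ and whose entries after position $j+l$ vanish. Let $T_{jl}$ be the sum of their coefficients. Let $c_{jl}$ be the part of this sum in which the other $l$ entries are all at least $2$. Then $c_{00}=0$, and
\[
T_{jl}=\sum_{i+i'\le l}\frac{l!}{i!\,i'!\,(l-i-i')!}\,c_{j+i,i'} .
\]
The expansion in the proof of Lemma~\ref{lem:basic}(iii) gives
\[
T_{10}=1,\quad T_{20}=2\eta+6t^2\eta^2,\quad T_{30}=1+6\eta+(15+24t^2)\eta^2+108t^2\eta^3+90t^4\eta^4.
\]
For $l\ge1$, $T_{jl}$ is the coefficient of $\theta_1^2\cdots\theta_j^2$ in \eqref{eq:perfect}. Explicitly, substitute $V=2^{l-1}(1+\delta)$ there and expand the resulting rational function, including the factor $2^{1-l}$, as $\sum q_i\delta^i$. Then $T_{0l}=q_0$, $T_{1l}=q_2$ and $T_{2l}=q_2+6q_3+6q_4$. All these numbers are rational. To five decimals they are as follows.
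\[
\begin{array}{c|cc|cc}
jl&T_{jl}\ (m=2)&c_{jl}\ (m=2)&T_{jl}\ (m=3)&c_{jl}\ (m=3)\\\hline
01&1.02273&0.02273&1.00410&0.00410\\
20&0.80000&0.80000&0.31020&0.31020\\
11&2.02855&0.22855&1.33844&0.02823\\
02&3.75000&0.44745&2.38636&0.01149\\
30&&&2.32570&2.32570\\
21&&&2.88583&0.24993\\
12&&&4.73328&0.23085\\
03&&&8.75000&0.83517
\end{array}
\]

Bound $\E\theta_i^{2n}$ by $y_i$ for all $n\ge2$. The terms supported on a pair of channels then form a symmetric bilinear form in the vectors $(x_i,y_i)$. It is positive semidefinite because $c_{20}c_{02}\ge c_{11}^2$, so it is at most the average of its two diagonal values. With $\omega=c_{12}/c_{21}$, the terms supported on all three channels become
\[
\Big(c_{30}-\frac{c_{21}}\omega\Big)\prod_ix_i+\frac{c_{21}}\omega\prod_i(x_i+\omega y_i)+(c_{03}-\omega c_{12})\prod_iy_i .
\]
The three coefficients are positive, so the AM--GM inequality applies to each product. Rounding up, we obtain $\Psi\le\sum_iQ_m(x_i,y_i)$, where
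\begin{align*}
Q_2(x,y)&=x+0.0228y+0.4x^2+0.2286xy+0.2238y^2,\\
Q_3(x,y)&=x+0.0041y+0.3103x^2+0.0565xy+0.0115y^2\\
&\qquad+0.7753x^3+0.25x^2y+0.2309xy^2+0.2784y^3 .
\end{align*}

\paragraph{Reduction to one variable.}
Fix a non-trivial channel $P$ with moments $x,y$, and let $u=y/x\in[x,1]$. Define $a\in[x,u]$ by $a/(5-a)=x/(5-u)$. By Jensen's inequality $F_P(t)\ge x/(1-u/5)$, so
\begin{equation}\label{eq:Ma}
M(P)\le\frac{1-a}{1-a/5}.
\end{equation}
We claim that $Q_m(x,y)\le\overline Q(a)$, where $\overline Q(a)=Q_m(a,a^2)$ for $a\le0.87$ and $\overline Q(a)=Q_m(a,a)$ for $a>0.87$. The second case is clear from $y\le x\le a$.

For the first case, fix $a$ and let $u$ range over $[a,1]$, with $x=a(5-u)/(5-a)\le0.87$. The quantity $\frac{5-u}x\frac d{du}Q_m(x,ux)$ is at most
\begin{align*}
&-0.886+x(0.343+1.5522u-0.8952u^2)&&(m=2),\\
&-0.97-0.33x+x^2(-1.0759+1.309u+3.0215u^2-1.6704u^3)&&(m=3).
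\end{align*}
The two brackets are at most $1.016$ and $1.59$ on $[0,1]$, so both expressions are negative for $x\le0.87$. The maximum of $Q_m(x,ux)$ is therefore at $u=a$, which proves the claim.

\paragraph{The one-variable inequality.}
Let $\beta=m\eta^2$, which is $\frac29$ or $\frac3{49}$. Define
\[
U(a)=\frac5{4\beta}\Big(1-\Big(\frac{1-a}{1-a/5}\Big)^\beta\Big),\qquad\text{so that}\quad U'(a)=(1-a)^{\beta-1}(1-a/5)^{-\beta-1}.
\]
The Taylor coefficients of $U'$ are positive. We show that $\overline Q<U$ on $(0,1]$.

For $m=2$,
\[
U(a)\ge a+0.51a^2+0.31a^3+0.21a^4>a+0.4228a^2+0.2286a^3+0.2238a^4=Q_2(a,a^2).
\]
Also $Q_2(1,1)<1.88<U(0.87)$, which covers $a\ge0.87$.

For $m=3$, we have $Q_3(0.87,0.87)<2.18<U(0.87)$. On $[0.87,1]$ we have $\frac d{da}Q_3(a,a)<6.4<U'(a)$, which covers that interval. For smaller $a$ we compare
\begin{align*}
Q_3(a,a^2)&=a+0.3144a^2+0.8318a^3+0.2615a^4+0.2309a^5+0.2784a^6,\\
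U(a)&=a+0.57551a^2+0.38435a^3+0.28365a^4+0.22341a^5+0.18376a^6+0.15581a^7+\cdots,
\end{align*}
where the coefficients of $U$ are rounded. The function $f(a)=(U(a)-Q_3(a,a^2))/a^2$ is convex, because
\[
f''(a)\ge0.044-0.046a-1.14a^2+3.1a^3>0\qquad(0\le a<1).
\]
From the closed form of $U$, to five decimals,
\[
f(0.66)=0.00216,\qquad f(0.68)=0.00138,\qquad f(0.70)=0.00242 .
\]
By convexity the minimum of $f$ lies in $[0.66,0.70]$, and it is at least $2f(0.68)-f(0.70)>0$.

\paragraph{Conclusion.}
Both $\overline Q$ and $U$ equal $a+O(a^2)$ near $0$, and $U$ has the strictly larger quadratic coefficient. By compactness, $1/\overline Q-1/U\ge c$ on $(0,1]$ for some $c>0$. Let $a_i$ be the parameter of $P_i$, with $a_i=0$ if $P_i$ is trivial. By concavity,
\[
\Psi\le\sum_i\frac{U(a_i)}{1+cU(a_i)}\le\frac{\sum_iU(a_i)}{1+\frac cm\sum_iU(a_i)} .
\]
By \eqref{eq:Ma} and concavity again,
\[
\sum_iU(a_i)\le\frac5{4\beta}\sum_i\big(1-e^{-\beta\cS(P_i)}\big)\le\frac5{4\eta^2}\big(1-e^{-\eta^2S}\big).
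\]
The lemma follows with $\kappa_2=c/m$.
\end{proof}

\section{Discussions}\label{sec:disc}

\paragraph{Negative strengths for $r=5,6$.}
The constants $1/24$ and $1/150$ are not optimal. We do not determine the most negative strength for which KS is tight on every hypertree. Nor do we know whether it agrees with the corresponding value for Poisson hypertrees.

\paragraph{Efficient recovery.}
The estimator of Section~\ref{sec:hsbm} takes exponential time. For $\HSBM(n,r,a,b)$ a polynomial-time estimator is known \cite{SZ}. It would be natural to extend its analysis to prescribed degrees.

\begin{thebibliography}{99}
\bibitem{ACKZ} M.~C. Angelini, F. Caltagirone, F. Krzakala, L. Zdeborov\'a. Spectral detection on sparse hypergraphs. Allerton, 2015.
\bibitem{EKPS} W. Evans, C. Kenyon, Y. Peres, L.~J. Schulman. Broadcasting on trees and the Ising model. \emph{Ann. Appl. Probab.}, 2000.
\bibitem{Gu23} Y. Gu. \emph{Channel comparison methods and statistical problems on graphs}. PhD thesis, MIT, 2023.
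\bibitem{Gu26} Y. Gu. Exact reconstruction thresholds on hypertrees over a symmetric binary alphabet. arXiv:2606.21699, 2026.
\bibitem{GP24} Y. Gu, A. Pandey. Community detection in the hypergraph stochastic block model and reconstruction on hypertrees. COLT, 2024. arXiv:2402.06856.
\bibitem{GP23} Y. Gu, Y. Polyanskiy. Weak recovery threshold for the hypergraph stochastic block model. COLT, 2023. arXiv:2303.14689.
\bibitem{GRP} Y. Gu, H. Roozbehani, Y. Polyanskiy. Broadcasting on trees near criticality. ISIT, 2020.
\bibitem{Hajek} B. Hajek. Mean stochastic comparison of diffusions. \emph{Z. Wahrsch. Verw. Gebiete}, 1985.
\bibitem{HS} S.~B. Hopkins, D. Steurer. Efficient Bayesian estimation from few samples: community detection and related problems. FOCS, 2017.
\bibitem{KMS} V. Kanade, E. Mossel, T. Schramm. Global and local information in clustering labeled block models. \emph{IEEE Trans. Inf. Theory}, 2016.
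\bibitem{Lyons} R. Lyons. Random walks and percolation on trees. \emph{Ann. Probab.}, 1990.
\bibitem{MP} A. Makur, Y. Polyanskiy. Comparison of channels: criteria for domination by a symmetric channel. \emph{IEEE Trans. Inf. Theory}, 2018.
\bibitem{MNS} E. Mossel, J. Neeman, A. Sly. Reconstruction and estimation in the planted partition model. \emph{Probab. Theory Related Fields}, 2015.
\bibitem{PZ} S. Pal, Y. Zhu. Community detection in the sparse hypergraph stochastic block model. \emph{Random Structures Algorithms}, 2021.
\bibitem{PP} R. Pemantle, Y. Peres. The critical Ising model on trees, concave recursions and nonlinear capacity. \emph{Ann. Probab.}, 2010.
\bibitem{Sly} A. Sly. Reconstruction for the Potts model. \emph{Ann. Probab.}, 2011.
\bibitem{SZ} L. Stephan, Y. Zhu. Sparse random hypergraphs: non-backtracking spectra and community detection. FOCS, 2022.
\end{thebibliography}

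\end{document}
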